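\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\widetilde e}
\newcommand{\tf}{\widetilde f}
\newcommand{\he}{\widehat e}
\newcommand{\hf}{\widehat f}
\newcommand{\hP}{\widehat P}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\weyl}{\mathsf W}
\newcommand{\qA}{\mathrm A}
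\newcommand{\tqA}{\widetilde{\mathrm A}}
\newcommand{\Gup}{\mathrm G^{\mathrm{up}}}
\newcommand{\tGup}{\widetilde{\mathrm G}^{\mathrm{up}}}
\newcommand{\LB}{\widetilde B}
\newcommand{\qmD}{\mathsf D}
\newcommand{\qmC}{\mathrm C}
\newcommand{\fz}{\mathsf c}
\newcommand{\cdual}{\mathcal D}
\newcommand{\vt}{\vartheta}
\newcommand{\Up}{\Upsilon_\vartheta}
\newcommand{\tUp}{\widetilde\Upsilon_\vartheta}

\title[Similarity and twists via Demazure crystals]
{Similarity maps and quantum twists via Demazure crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 05E10}
\keywords{Demazure crystals, localized crystals, similarity maps,
quantum twist automorphism}

\begin{document}

\begin{abstract}
Jung proved that Kashiwara's similarity maps extend to localized crystals
and commute there with the quantum twists of Kimura and Oya. We give a
short proof, for all symmetrizable Cartan data and all Weyl group elements,
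which uses no parametrization of the crystals. Up to a frozen factor, the
twist turns a path of lowering operators in a Demazure crystal into the
same path of starred raising operators, issuing from the extremal element.
Similarity maps respect this description. The existence of the extension
and its compatibility with twists both follow.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a symmetrizable Kac--Moody algebra $\g$ with index set $I$ and an
element $w$ of its Weyl group $\weyl$. The upper global basis of the
quantum unipotent coordinate ring $\qA_q(\n(w))$ is indexed by a subset
$B(w)$ of the crystal $B(\infty)$ \cite[Theorem~4.25]{Kimura12}. Inverting
the frozen minors produces an algebra $\tqA_q(\n(w))$ whose upper global
basis is indexed by the localized crystal $\LB(w)$
\cite[Definition~2.3]{JP25}. The elements of $\LB(w)$ have the form
$b\cdot\fz_w^\mu$, where $b\in B(w)$ and $\fz_w^\mu$ is the frozen monomial
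attached to a weight $\mu$. The quantum twist automorphism $\eta_w$ of
Kimura and Oya permutes this basis \cite[Theorem~6.1]{KiOy21}, so that
$\eta_w^{-1}$ defines a permutation $\cdual_w$ of $\LB(w)$.

A suitable surjection $\vt\colon I\to J$, together with positive integers
$(m_i)_{i\in I}$, determines a second Kac--Moody algebra $\g_\vt$, an
embedding $\Theta\colon\weyl_\vt\to\weyl$ of Weyl groups, and Kashiwara's
similarity map $\Up\colon B_\vt(\infty)\to B(\infty)$
\cite[Section~5]{K96}. Foldings and dilations are special cases. For
$w\in\weyl_\vt$, Jung showed that $\Up$ carries $B_\vt(w)$ into
$B(\Theta(w))$ and induces an injection
$\tUp\colon\LB_\vt(w)\to\LB(\Theta(w))$
\cite[Theorem~2.5 and Proposition~3.2]{Jung26}. The main result of that
paper \cite[Theorem~4.2]{Jung26} is the identity
\begin{equation}\label{eq:intro-main}
\tUp\circ\cdual_w=\cdual_{\Theta(w)}\circ\tUp .
\end{equation}
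A related statement at $q=1$, for folding homomorphisms of cluster
algebras, is due to Jung and Oh \cite[Section~10]{JO26}.

The proof of \eqref{eq:intro-main} in \cite{Jung26} works in coordinates.
It computes the effect of $\Up$ on PBW data, by means of Saito reflections,
and on string data. It then extends both computations to the localizations
and transfers them to left and right $g$-vectors. The last step is the
formula of Jung and Park for $\cdual_w$ \cite[Theorem~3.3]{JP25}, which
rests on the categorification by quiver Hecke algebras.

In this paper, we construct $\tUp$ and prove \eqref{eq:intro-main} from
the formula that defines $\eta_w$ (Theorem~\ref{thm:main}). Let $\lambda$
be a dominant weight and let $B_w(\lambda)\subset B(\infty)$ be the
Demazure crystal. Taking matrix coefficients against the extremal vector
of weight $w\lambda$ gives an injection
$\kappa^w_\lambda\colon B_w(\lambda)\to B(w)$. By \cite{KiOy21}, the images
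of these injections cover $B(w)$, and the definition of $\eta_w$ reads
\[
\cdual_w\bigl(\kappa^w_\lambda(b)\bigr)=b\cdot\fz_w^{-\lambda}.
\]
Our argument is based on the formula
\begin{equation}\label{eq:intro-path}
\kappa^w_\lambda\bigl(\tf_{k_1}\cdots\tf_{k_r}\one\bigr)
=\te^*_{k_1}\cdots\te^*_{k_r}\,\fz_w^\lambda
\end{equation}
of Lemma~\ref{lem:path}, which is checked on one $\mathfrak{sl}_2$-string
at a time. The map $\Up$ is compatible with the operators in
\eqref{eq:intro-path}, and it preserves $\fz_w^\lambda$ for weight reasons.
It therefore commutes with the maps $\kappa^w_\lambda$. This one fact gives
the inclusion $\Up(B_\vt(w))\subset B(\Theta(w))$, the extension $\tUp$,
and \eqref{eq:intro-main}. Saito reflections, the four parametrizations,
cluster structures, and categorification play no role, and no theorem of
\cite{Jung26} or \cite{JP25} is used. We do not revisit the other results
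of \cite{Jung26}, which concern coordinates, localized crystal operators,
and periods.

The exchange of operators in \eqref{eq:intro-path} has precedents. The maps
$\kappa_\lambda^w$ go back to Kashiwara \cite[Section~4]{K93D} and were
linked to the twist in \cite{KiOy21}. For the longest element in finite
type, \eqref{eq:intro-path} is, up to Kashiwara's involution, the familiar
rule that passing to the dual module reverses the arrows of a crystal. The
interplay of similarity with Demazure crystals and evacuation in finite
type is studied in \cite{AGHT24}. Kashiwara and Nakashima \cite{KN25} use
the duality functor of a localized category to define crystal operators on
$\LB(w)$, and \eqref{eq:intro-path} may be viewed as an elementary
counterpart of that link between duality and crystal operators.

Section~\ref{sec:prelim} collects the known results that we use.
Section~\ref{sec:kappa} proves two lemmas on $\kappa^w_\lambda$ for a single
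Cartan datum, and Section~\ref{sec:main} applies them to similarity maps.

\section{Crystal bases, quantum twists, and Cartan data}\label{sec:prelim}

We state the facts needed from the work of Kashiwara and of Kimura and Oya,
keeping close to the notation of \cite{Jung26}.

\subsection{Upper global bases and Demazure crystals}

Consider a symmetrizable Cartan datum with finite index set $I$, weight
lattice $P$, simple roots $\alpha_i$, simple coroots $h_i$, fundamental
weights $\Lambda_i$, and set of dominant weights $P^+$. Let $U_q(\g)$ be
its quantum group over $\Q(q)$. The algebra $\qA_q(\n)$ is the graded dual
of $U_q^-(\g)$, and its upper global basis is
$\{\Gup(b)\mid b\in B(\infty)\}$. We write $\one$ for the highest element
of $B(\infty)$, and $\te_i^*,\tf_i^*,\ep_i^*$ for the transforms of
$\te_i,\tf_i,\ep_i$ under Kashiwara's involution.

For $\lambda\in P^+$, the irreducible module $V(\lambda)$ with highest
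weight vector $u_\lambda$ has a nondegenerate symmetric form such that
$(u_\lambda,u_\lambda)=1$ and $e_i$ is adjoint to $f_i$. For
$u,v\in V(\lambda)$, define $\qmD(u,v)\in\qA_q(\n)$ by
\[
\qmD(u,v)(x)=(u,xv)\qquad(x\in U_q^-(\g)).
\]
We identify the crystal graph of $V(\lambda)$ with the full subgraph of
$B(\infty)$ on
\begin{equation}\label{eq:B-lambda}
B(\lambda)=\{b\in B(\infty)\mid
\ep_i^*(b)\le\langle h_i,\lambda\rangle\text{ for all }i\in I\}
\end{equation}
(see \cite{K91} and \cite[Proposition~8.2]{K95}). The upper global basis
vector $\Gup_\lambda(b)\in V(\lambda)$ then has weight $\lambda+\wt(b)$,
and $\qmD(\Gup_\lambda(b),u_\lambda)=\Gup(b)$.

Define $\partial_i$ on $\qA_q(\n)$ by $(\partial_i\phi)(x)=\phi(xf_i)$, and
let $f_i^{(n)}$ and $\partial_i^{(n)}$ denote divided powers. An
\emph{$i$-string} of $B(\lambda)$ is a maximal sequence $b_0,\dots,b_n$ in
$B(\lambda)$ with $b_{k+1}=\tf_ib_k$. We use two standard properties of
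upper global bases (see \cite[Lemma~5.1.1]{K93} and
\cite[Section~3]{Kimura12}). First, along an $i$-string,
\begin{equation}\label{eq:top-V}
f_i^{(n-k)}\Gup_\lambda(b_k)=\Gup_\lambda(b_n),\qquad
f_i^{(n-k+1)}\Gup_\lambda(b_k)=0\qquad(0\le k\le n).
\end{equation}
Second, for $c\in B(\infty)$ and $t=\ep_i^*(c)$,
\begin{equation}\label{eq:top-A}
\partial_i^{(t)}\Gup(c)=\Gup\bigl((\te_i^*)^tc\bigr),\qquad
\partial_i^{(t+1)}\Gup(c)=0 .
\end{equation}

Let $(i_1,\dots,i_\ell)$ be a reduced expression of $w\in\weyl$. The
\emph{Demazure crystals} are
\[
B_w(\infty)=\{\tf_{i_1}^{a_1}\cdots\tf_{i_\ell}^{a_\ell}\one\mid
a_1,\dots,a_\ell\ge0\},\qquad
B_w(\lambda)=B_w(\infty)\cap B(\lambda).
\]
By \eqref{eq:B-lambda}, $B_w(\infty)$ is the union of the sets
$B_w(\lambda)$.

\begin{proposition}[{\cite[Propositions~3.2.3, 3.2.5, and~3.3.5]{K93D}}]
\label{prop:string}
The Demazure crystals do not depend on the reduced expression of $w$. If
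$b_0,\dots,b_n$ is an $i$-string of $B(\lambda)$ and $b_s\in B_w(\lambda)$
for some $s\ge1$, then the whole string lies in $B_w(\lambda)$.
\end{proposition}

Let $\fz_w^\lambda$ be the unique element of $B(\lambda)$ with
$\wt(\fz_w^\lambda)=w\lambda-\lambda$. Then
$u_{w\lambda}=\Gup_\lambda(\fz_w^\lambda)$ is the extremal vector of weight
$w\lambda$, and $(u_{w\lambda},u_{w\lambda})=1$. Let
$\qA_q(\n(w))\subset\qA_q(\n)$ be the quantum unipotent coordinate ring of
\cite{Kimura12}, and let $B(w)$ be the set of $b\in B(\infty)$ with
$\Gup(b)\in\qA_q(\n(w))$.

\begin{proposition}[{\cite[Section~4]{K93D};
\cite[Proposition~3.46 and Theorem~3.48]{KiOy21}}]\label{prop:kappa}
Let $w\in\weyl$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\lambda\in P^+$, there is an injection
$\kappa^w_\lambda\colon B_w(\lambda)\to B(\infty)$ such that
\[
\qmD\bigl(u_{w\lambda},\Gup_\lambda(b)\bigr)=
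\begin{cases}
\Gup(\kappa^w_\lambda(b))&\text{if }b\in B_w(\lambda),\\
0&\text{if }b\in B(\lambda)\setminus B_w(\lambda).
\end{cases}
\]
\item One has
$B(w)=\bigcup_{\lambda\in P^+}\kappa^w_\lambda(B_w(\lambda))$.
\end{enumerate}
\end{proposition}

Part (ii) is called the crystalized Kumar--Peterson identity in
\cite{KiOy21}.

\subsection{Localized crystals and the quantum twist}

We write $\equiv_q$ for equality up to a power of $q$. The frozen minors
$\qmC_i=\qmD(u_{w\Lambda_i},u_{\Lambda_i})$ $q$-commute with all homogeneous
elements of $\qA_q(\n(w))$, and $\tqA_q(\n(w))$ is the localization at
these minors. For $\mu\in P$, put
$\qmC^\mu=\prod_{i\in I}\qmC_i^{\langle h_i,\mu\rangle}$, in any order. For
$\lambda\in P^+$, one has $\qmC^\lambda\equiv_q\Gup(\fz_w^\lambda)$; see
\cite[Corollary~6.18]{Kimura12} and \cite[Proposition~4.2]{KiOy21}.

The \emph{localized crystal} $\LB(w)$ consists of the symbols
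$b\cdot\fz_w^\mu$ with $b\in B(w)$ and $\mu\in P$, where
\[
b\cdot\fz_w^\mu=b'\cdot\fz_w^{\mu'}
\quad\Longleftrightarrow\quad
\Gup(b)\,\qmC^\mu\equiv_q\Gup(b')\,\qmC^{\mu'}.
\]
In \cite{JP25,Jung26}, the symbol $b\cdot\fz_w^\mu$ is written
$b\cdot\prod_i(\fz_i^w)^{\langle h_i,\mu\rangle}$. The group $P$ acts on
$\LB(w)$ by $(b\cdot\fz_w^\mu)\cdot\fz_w^\nu=b\cdot\fz_w^{\mu+\nu}$. The
upper global basis of $\tqA_q(\n(w))$ \cite[Definition~4.6]{KiOy21} is
$\{\tGup(x)\mid x\in\LB(w)\}$, where
$\tGup(b\cdot\fz_w^\mu)\equiv_q\Gup(b)\,\qmC^\mu$.

The following theorem is the definition of the quantum twist on
$\tqA_q(\n(w))$.

\begin{theorem}[{\cite[Theorems~4.13 and~6.1]{KiOy21}}]\label{thm:KO}
Let $w\in\weyl$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an algebra homomorphism $\qA_q(\n)\to\tqA_q(\n(w))$,
$\phi\mapsto[\phi]$, which is the identity on $\qA_q(\n(w))$ and whose
kernel is spanned by the $\Gup(b)$ with $b\notin B_w(\infty)$.
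\item There is a $\Q(q)$-algebra automorphism $\eta_w$ of $\tqA_q(\n(w))$
such that
\[
\eta_w\bigl([\qmD(u,u_\lambda)]\bigr)
=q^{-(\lambda,\wt(u)-\lambda)}\,
\qmD(u_{w\lambda},u_\lambda)^{-1}\,[\qmD(u_{w\lambda},u)]
\]
for all $\lambda\in P^+$ and all weight vectors $u\in V(\lambda)$. It
permutes the upper global basis.
\end{enumerate}
\end{theorem}

The permutation $\cdual_w$ of $\LB(w)$ is defined by
$\tGup(\cdual_w(x))=\eta_w^{-1}(\tGup(x))$. Let us restate
Theorem~\ref{thm:KO} in terms of $\cdual_w$. Taking $u=u_{w\lambda}$ gives
$\eta_w(\qmC^\lambda)\equiv_q\qmC^{-\lambda}$. Taking $u=\Gup_\lambda(b)$
then gives
\begin{equation}\label{eq:eta-basis}
\eta_w\bigl([\Gup(b)]\,\qmC^{-\lambda-\mu}\bigr)
\equiv_q\Gup(\kappa^w_\lambda(b))\,\qmC^{\mu}
\qquad(b\in B_w(\lambda),\ \mu\in P).
\end{equation}
The case $\mu=-\lambda$ shows that each $[\Gup(b)]$, $b\in B_w(\infty)$, is
an upper global basis element up to a power of $q$. By
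Theorem~\ref{thm:KO}(i), these elements are linearly independent and
include the $\Gup(b)$ with $b\in B(w)$. Identifying $b\in B_w(\infty)$ with
the index of $[\Gup(b)]$, we obtain inclusions
\[
B(w)\subset B_w(\infty)\subset\LB(w),
\]
and \eqref{eq:eta-basis} becomes
\begin{equation}\label{eq:twist}
\cdual_w\bigl(\kappa^w_\lambda(b)\cdot\fz_w^\mu\bigr)
=b\cdot\fz_w^{-\lambda-\mu}
\qquad(\lambda\in P^+,\ b\in B_w(\lambda),\ \mu\in P).
\end{equation}

\subsection{The similarity map}\label{subsec:similarity}

Let $\vt\colon I\to J$ be a surjection with fibers $F_j$, and let $m_i$
$(i\in I)$ be positive integers. Let $\hP$ be the lattice of those
$\lambda\in P$ for which there are integers
$\langle h_j^\vt,\lambda\rangle$ satisfying
\begin{equation}\label{eq:pairing}
\langle h_i,\lambda\rangle=m_i\langle h_j^\vt,\lambda\rangle
\qquad(j\in J,\ i\in F_j).
\end{equation}
As in \cite[Section~5]{K96}, we require that distinct simple roots in one
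fiber be orthogonal, and that each
$\alpha_j^\vt=\sum_{i\in F_j}m_i\alpha_i$ lie in $\hP$. Then
$(\hP,\alpha_j^\vt,h_j^\vt)$ is a symmetrizable Cartan datum indexed by
$J$, whose set of dominant weights is $\hP^+=\hP\cap P^+$. The objects
attached to it are denoted by $\g_\vt$, $\weyl_\vt$, $B_\vt(\infty)$,
$B_\vt(\lambda)$, $B_{\vt,w}(\lambda)$, $B_\vt(w)$, $\LB_\vt(w)$, and so on.

By orthogonality and \eqref{eq:pairing}, the product $\prod_{i\in F_j}s_i$
acts on $\hP$ as the simple reflection $s_j^\vt$. The weight
$\rho=\sum_{i\in I}m_i\Lambda_i\in\hP$ is strictly dominant for both Cartan
data, so its stabilizer in $\weyl$ is trivial. Hence, for each
$w\in\weyl_\vt$, there is exactly one $\Theta(w)\in\weyl$ that agrees with
$w$ on $\hP$.

If $(j_1,\dots,j_\ell)$ is a reduced expression of $w$, then listing the
elements of $F_{j_1},\dots,F_{j_\ell}$ in succession gives a reduced
expression of $\Theta(w)$. We recall the standard reason (cf.\
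\cite[Lemma~1.1]{Jung26}). A word $(k_1,\dots,k_t)$ is reduced if and only
if all the numbers $\langle h_{k_p},s_{k_{p+1}}\cdots s_{k_t}\rho\rangle$
are positive. By orthogonality and \eqref{eq:pairing}, the number attached
to a letter $i$ of the $p$-th block is $m_i$ times the number attached to
$j_p$.

Kashiwara operators with orthogonal indices commute, so we may define
operators on $B(\infty)\sqcup\{0\}$ by
\[
\hf_j=\prod_{i\in F_j}\tf_i^{\,m_i},\qquad
\he_j^{\,*}=\prod_{i\in F_j}(\te_i^*)^{m_i}\qquad(j\in J).
\]

\begin{proposition}[{\cite[Section~5]{K96}; see also
\cite[Theorem~4.1]{Park23}}]\label{prop:similarity}
There is a unique injection $\Up\colon B_\vt(\infty)\to B(\infty)$ such
that $\Up(\one)=\one$ and, for $b\in B_\vt(\infty)$, $j\in J$, and
$i\in F_j$,
\begin{gather}
\Up(\tf_jb)=\hf_j\Up(b),\qquad \ep_i(\Up(b))=m_i\ep_j(b),\qquad
\wt(\Up(b))=\wt(b),\label{eq:sim}\\
\Up(\te_j^*b)=\he_j^{\,*}\Up(b),\qquad
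\ep_i^*(\Up(b))=m_i\ep_j^*(b).\label{eq:sim-star}
\end{gather}
Here $\Up(0)=0$.
\end{proposition}

\begin{remark}
Proposition~\ref{prop:similarity} is also the starting point of
\cite{Jung26}. For the reader's convenience, we recall how
\eqref{eq:sim-star} follows from \eqref{eq:sim}. The embeddings
$\Psi_i(b)=(\te_i^*)^{\ep_i^*(b)}b\otimes b_i(-\ep_i^*(b))$ of
\cite[Theorem~2.2.1]{K93D} commute with all lowering operators. Let $\Psi$
be their composite over $i\in F_j$, in any order, and put
$S(b\otimes b_j(n))=\Up(b)\otimes\bigotimes_{i\in F_j}b_i(m_in)$, with the
matching order. By \eqref{eq:sim} and the tensor product rule,
$S\tf_k=\hf_kS$ for all $k\in J$. Hence $\Psi\Up=S\Psi_j$, because the two
sides agree at $\one$. With $n=\ep_j^*(b)$, this gives
$\ep_i^*(\Up(b))=m_in$ and
$\Up(b)=\prod_{i\in F_j}(\tf_i^*)^{m_in}\,\Up((\te_j^*)^nb)$, and
\eqref{eq:sim-star} follows.
\end{remark}

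\section{The quantum twist on Demazure crystals}\label{sec:kappa}

By \eqref{eq:twist}, the twist is governed by the maps $\kappa^w_\lambda$.
We compute these maps and compare them for different $\lambda$. In this
section $w\in\weyl$ is fixed, and we write $\kappa_\lambda$ for
$\kappa^w_\lambda$.

\begin{lemma}\label{lem:path}
Let $\lambda\in P^+$ and $k_1,\dots,k_r\in I$. If
$b=\tf_{k_1}\cdots\tf_{k_r}\one$ lies in $B_w(\lambda)$, then
\[
\kappa_\lambda(b)=\te^*_{k_1}\cdots\te^*_{k_r}\,\fz_w^\lambda .
\]
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, both $\Gup(\kappa_\lambda(\one))$ and
$\Gup(\fz_w^\lambda)$ are equal to $\qmD(u_{w\lambda},u_\lambda)$.

Let $r>0$, put $i=k_1$, and let $b_0,\dots,b_n$ be the $i$-string of
$B(\lambda)$ through $b$. Then $b=b_s$ with $s\ge1$, so the string lies in
$B_w(\lambda)$ by Proposition~\ref{prop:string}. The definitions of $\qmD$
and $\partial_i$ give
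\[
\qmD(u_{w\lambda},f_iu)=\partial_i\,\qmD(u_{w\lambda},u)
\qquad(u\in V(\lambda)).
\]
Applying $\qmD(u_{w\lambda},-)$ to \eqref{eq:top-V}, we therefore obtain,
for $0\le k\le n$,
\[
\partial_i^{(n-k)}\Gup(\kappa_\lambda(b_k))=\Gup(\kappa_\lambda(b_n))\ne0,
\qquad
\partial_i^{(n-k+1)}\Gup(\kappa_\lambda(b_k))=0 .
\]
Comparison with \eqref{eq:top-A} shows that
$\ep_i^*(\kappa_\lambda(b_k))=n-k$ and
$\kappa_\lambda(b_k)=(\tf_i^*)^{n-k}\kappa_\lambda(b_n)$. In particular,
$\kappa_\lambda(b_s)=\te_i^*\kappa_\lambda(b_{s-1})$. The induction
hypothesis for $b_{s-1}=\tf_{k_2}\cdots\tf_{k_r}\one$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $\lambda,\nu\in P^+$ and $b\in B_w(\lambda)$. Then the element
$b\cdot\fz_w^\nu$ of $\LB(w)$ lies in $B_w(\lambda+\nu)$, and
\[
\kappa_{\lambda+\nu}(b\cdot\fz_w^\nu)=\kappa_\lambda(b).
\]
\end{lemma}

\begin{proof}
It suffices to find $b'\in B_w(\lambda+\nu)$ with
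$\kappa_{\lambda+\nu}(b')=\kappa_\lambda(b)$. Indeed, \eqref{eq:twist} then
gives $b'\cdot\fz_w^{-\lambda-\nu}=b\cdot\fz_w^{-\lambda}$, that is,
$b'=b\cdot\fz_w^\nu$. By Proposition~\ref{prop:kappa}(i), we thus need only
show that the graded subspaces $M_\lambda=\qmD(u_{w\lambda},V(\lambda))$ of
$\qA_q(\n)$ satisfy $M_\lambda\subset M_{\lambda+\nu}$.

Let $x\in U_q^-(\g)$ be homogeneous, and let $y\in U_q^+(\g)$ be its image
under the anti-isomorphism $f_i\mapsto e_i$. As
$\qmD(u_{w\lambda},u)(x)=(yu_{w\lambda},u)$, the space $M_\lambda$ vanishes
on $x$ exactly when $yu_{w\lambda}=0$. The embedding
$V(\lambda+\nu)\to V(\lambda)\otimes V(\nu)$ sends $u_{w(\lambda+\nu)}$ to
a nonzero multiple of $u_{w\lambda}\otimes u_{w\nu}$. Up to a power of $q$,
the component of $y(u_{w\lambda}\otimes u_{w\nu})$ in
$V(\lambda)\otimes V(\nu)_{w\nu}$ is $yu_{w\lambda}\otimes u_{w\nu}$. Hence
$yu_{w(\lambda+\nu)}=0$ implies $yu_{w\lambda}=0$. The annihilator of
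$M_{\lambda+\nu}$ is therefore contained in that of $M_\lambda$. Since the
weight spaces of $U_q^-(\g)$ are finite-dimensional,
$M_\lambda\subset M_{\lambda+\nu}$.
\end{proof}

\section{Compatibility with similarity maps}\label{sec:main}

We return to the setting of Section~\ref{subsec:similarity}. Fix any
$w\in\weyl_\vt$ and put $v=\Theta(w)$. We apply the lemmas of
Section~\ref{sec:kappa} both to $(\g_\vt,w)$ and to $(\g,v)$.

\begin{proposition}\label{prop:key}
For $\lambda\in\hP^+$ and $b\in B_{\vt,w}(\lambda)$, one has
$\Up(b)\in B_v(\lambda)$ and
\[
\Up(\kappa^w_\lambda(b))=\kappa^v_\lambda(\Up(b)).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:B-lambda}, \eqref{eq:pairing}, and \eqref{eq:sim-star}, $\Up$
maps $B_\vt(\lambda)$ into $B(\lambda)$. It preserves weights, and
$w\lambda=v\lambda$, so $\Up(\fz_w^\lambda)=\fz_v^\lambda$.

Write $b=\tf_{j_1}^{a_1}\cdots\tf_{j_\ell}^{a_\ell}\one$, where
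$(j_1,\dots,j_\ell)$ is a reduced expression of $w$. Then
$\Up(b)=\hf_{j_1}^{\,a_1}\cdots\hf_{j_\ell}^{\,a_\ell}\one$. Since
$F_{j_1},\dots,F_{j_\ell}$ spell a reduced expression of $v$, this element
lies in $B_v(\infty)$, and hence in $B_v(\lambda)$. Lemma~\ref{lem:path}
for the two Cartan data and \eqref{eq:sim-star} now give
\begin{align*}
\Up(\kappa^w_\lambda(b))
&=\Up\bigl((\te^*_{j_1})^{a_1}\cdots(\te^*_{j_\ell})^{a_\ell}\,
  \fz_w^\lambda\bigr)\\
&=(\he^{\,*}_{j_1})^{a_1}\cdots(\he^{\,*}_{j_\ell})^{a_\ell}\,\fz_v^\lambda
=\kappa^v_\lambda(\Up(b)).\qedhere
\end{align*}
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem~4.2]{Jung26}}]\label{thm:main}
Let $w\in\weyl_\vt$ and $v=\Theta(w)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $\Up(B_\vt(w))\subset B(v)$.
\item The rule
\begin{equation}\label{eq:extension}
\tUp(b\cdot\fz_w^\mu)=\Up(b)\cdot\fz_v^\mu
\qquad(b\in B_\vt(w),\ \mu\in\hP)
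\end{equation}
defines an injective map $\tUp\colon\LB_\vt(w)\to\LB(v)$.
\item One has $\tUp(\cdual_w(x))=\cdual_v(\tUp(x))$ for all
$x\in\LB_\vt(w)$.
\end{enumerate}
\end{theorem}

By \eqref{eq:pairing}, the rule \eqref{eq:extension} replaces each frozen
factor $\fz_j^w$ by $\prod_{i\in F_j}(\fz_i^v)^{m_i}$. Thus $\tUp$ is the
map of \cite[Proposition~3.2]{Jung26}.

\begin{proof}
(i) This is immediate from Propositions~\ref{prop:kappa}(ii)
and~\ref{prop:key}.

(ii) Let $b\in B_{\vt,w}(\infty)$ and $\nu\in\hP^+$, and choose
$\lambda\in\hP^+$ with $b\in B_{\vt,w}(\lambda)$. By Lemma~\ref{lem:shift}
and Proposition~\ref{prop:key}, both $\Up(b\cdot\fz_w^\nu)$ and
$\Up(b)\cdot\fz_v^\nu$ lie in $B_v(\lambda+\nu)$, and
\[
\kappa^v_{\lambda+\nu}\bigl(\Up(b\cdot\fz_w^\nu)\bigr)
=\Up(\kappa^w_\lambda(b))
=\kappa^v_\lambda(\Up(b))
=\kappa^v_{\lambda+\nu}\bigl(\Up(b)\cdot\fz_v^\nu\bigr).
\]
As $\kappa^v_{\lambda+\nu}$ is injective,
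\begin{equation}\label{eq:frozen}
\Up(b\cdot\fz_w^\nu)=\Up(b)\cdot\fz_v^\nu .
\end{equation}
We deduce that, for $b,b'\in B_{\vt,w}(\infty)$ and $\mu,\mu'\in\hP$,
\[
b\cdot\fz_w^\mu=b'\cdot\fz_w^{\mu'}
\quad\Longleftrightarrow\quad
\Up(b)\cdot\fz_v^\mu=\Up(b')\cdot\fz_v^{\mu'}.
\]
Indeed, adding a common multiple of $\rho$ to $\mu$ and $\mu'$ affects
neither condition, so we may take $\mu$ and $\mu'$ dominant. The
equivalence then follows from \eqref{eq:frozen} and the injectivity of
$\Up$. Hence $\tUp$ is well defined and injective, and
\eqref{eq:extension} holds for all $b\in B_{\vt,w}(\infty)$.

(iii) By Proposition~\ref{prop:kappa}(ii), we can write
$x=\kappa^w_\lambda(b)\cdot\fz_w^\mu$ with $\lambda\in\hP^+$,
$b\in B_{\vt,w}(\lambda)$, and $\mu\in\hP$. Proposition~\ref{prop:key}
gives $\tUp(x)=\kappa^v_\lambda(\Up(b))\cdot\fz_v^\mu$. Applying
\eqref{eq:twist} to $w$ and to $v$, we conclude that
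\[
\tUp(\cdual_w(x))
=\tUp\bigl(b\cdot\fz_w^{-\lambda-\mu}\bigr)
=\Up(b)\cdot\fz_v^{-\lambda-\mu}
=\cdual_v(\tUp(x)).\qedhere
\]
\end{proof}

\begin{example}
Take $\g$ of type $A_3$, with $F_1=\{1,3\}$, $F_2=\{2\}$, and
$(m_1,m_2,m_3)=(1,2,1)$, so that $\g_\vt$ is of type $C_2$. Let
$w=s_1^\vt s_2^\vt s_1^\vt$ and $\lambda=\Lambda_1+\Lambda_3$. Then
$v=s_1s_3s_2s_1s_3$, and $B_{\vt,w}(\lambda)$ is the chain
\[
\one,\qquad\tf_1\one,\qquad\tf_2\tf_1\one,\qquad
\tf_1\tf_2\tf_1\one=\fz_w^\lambda .
\]
Lemma~\ref{lem:path} gives
$\kappa_\lambda^w(\tf_2\tf_1\one)=\te_2^*\te_1^*\fz_w^\lambda=\tf_1\one$.
By \eqref{eq:twist} and Theorem~\ref{thm:main},
\[
\cdual_w(\tf_1\one)=(\tf_2\tf_1\one)\cdot\fz_w^{-\lambda},\qquad
\cdual_v(\tf_1\tf_3\one)=(\tf_2^{\,2}\tf_1\tf_3\one)\cdot\fz_v^{-\lambda}.
\]
\end{example}

\end{document}
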